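\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\heff}{h_{\mathrm{eff}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Exact Local Non-Hermitian Hamiltonian for Interacting Fermions and the Sharp Limit of Loss-Induced Population Increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local non-Hermitian Hamiltonian (NHH) of Xiao and Watanabe gives the correct time derivative of a fermionic observable under particle loss, but the resulting equations do not close when the particles interact. We construct a local NHH that generates the evolution over finite times. For loss in a narrow momentum window, we prove that it becomes exact in the thermodynamic limit as the window shrinks, for finite-range interactions and loss rates of any strength. The populations then follow from the equilibrium single-particle spectral function alone. This allows us to treat the loss-induced population increase without the mean-field approximation. On time average, the increase is impossible in a normal state, however strongly correlated. In a superfluid, symmetric loss can raise a population $n_0\le 1/4$ at most to $2n_0(1-n_0)$, and can raise no population by more than $1/8$. These limits are optimal, as shown by an exact solution for the superfluid ground state of a number-conserving lattice model.
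\end{abstract}

\maketitle

\noindent{\bf INTRODUCTION}\smallskip\\
Particle loss in ultracold Fermi gases can now be switched on and tuned in the laboratory~\cite{Sponselee,Ren,Honda}, which makes these gases a testing ground for non-Hermitian many-body physics~\cite{Ashida}. Their theoretical description often starts from the non-Hermitian Hamiltonian (NHH) left over when the jump term of the Lindblad master equation is dropped~\cite{Ashida,Yamamoto19}. That operator governs post-selected runs, whereas most experiments average over all runs.

Xiao and Watanabe~\cite{XW} showed that the difference matters even at short times, and introduced the local NHH formalism as a remedy. To a normally ordered monomial $O_j$ they assign an operator $H_{\mathrm{eff},j}$ containing only the loss from the modes in $O_j$, such that
\begin{equation}\label{xw}
\frac{d}{dt}\langle O_j\rangle=i\langle H_{\mathrm{eff},j}^\dagger O_j-O_jH_{\mathrm{eff},j}\rangle .
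\end{equation}
They applied it to a Bardeen-Cooper-Schrieffer (BCS) mean-field superfluid with loss in a narrow momentum window, and found that the population inside the window can grow.

Equation~\eqref{xw} concerns a single time derivative. With interactions, its right-hand side contains longer monomials, each with its own NHH, and the hierarchy does not close. It is therefore open whether a local NHH can propagate an interacting system in time, and what becomes of the population increase beyond the mean field.

Other approaches cover parts of this problem. For quadratic Hamiltonians, a one-particle non-Hermitian matrix solves the master equation~\cite{Prosen,Song,McDonald}. For number-conserving Hamiltonians with pure loss, the conventional many-body NHH fixes the Liouvillian eigenvalues~\cite{Torres}. Interacting lossy fermions have been treated by mean-field methods~\cite{Yamamoto21,Mazza,GaoYan} and by expansion in the interaction~\cite{Wang}. Non-Hermitian linear response theory~\cite{Pan} relates the momentum distribution to the spectral function, to first order in the loss rate and with a Wick factorization. A recent preprint~\cite{Orbital} resums this response, in terms of an equilibrium correlation function, for loss from one extended orbital at a Fermi point. We claim no priority for that special case.

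In this paper, we construct a local NHH that solves the narrow-window problem for general interacting lattice fermions, normal or superfluid. The window may contain an extensive number of modes, and correlation functions of every order are covered. We then prove that a sustained population increase requires anomalous pairing, and determine the largest increase that any such system can show. The construction uses an operator space of the Mori type~\cite{Mori} and the fluctuation operators of quantum central limit theorems~\cite{Hudson,GVV}. The latter are known to evolve quasi-freely under mean-field dissipation in spin chains~\cite{Benatti16,Benatti18}. The new ingredients are an estimate that controls the whole loss window in the presence of short-range interactions, and a positive functional that yields the optimal bounds. Units with $\hbar=k_B=1$ are used.

\bigskip
\noindent{\bf RESULTS}\\
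{\sf Model}\smallskip\\
We consider fermions $c_{x\sigma}$, $\sigma=\uparrow,\downarrow$, on a periodic $d$-dimensional cubic lattice with $V=L^d$ sites. An operator has \emph{finite range} if it involves a fixed finite set of sites. It is even or odd according to the parity of its degree in $c$ and $c^\dagger$, and $A_x$ denotes the translate of $A$ by $x$.

The Hamiltonian $H$ is the sum of the translates of an arbitrary even, Hermitian, finite-range operator, and includes the chemical potential. Examples are the Hubbard model at any coupling and the lattice BCS Hamiltonian with a fixed gap. With $c_{q\sigma}=V^{-1/2}\sum_xe^{-iq\cdot x}c_{x\sigma}$, the master equation is
\begin{equation}\label{lind}
\dot\rho=-i[H,\rho]+\sum_{q\sigma}\Gamma_{q\sigma}\Big(c_{q\sigma}\rho c_{q\sigma}^\dagger-\tfrac12\{c_{q\sigma}^\dagger c_{q\sigma},\rho\}\Big).
\end{equation}
We write $\langle O\rangle_t=\Tr[\rho(t)O]$ and $n_{k\sigma}(t)=\langle c_{k\sigma}^\dagger c_{k\sigma}\rangle_t$.

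The rates obey $0\le\Gamma_{q\sigma}\le\Gamma_{\max}$. They vanish outside the window $\Sigma_\delta$ of momenta within a distance $\delta$ of a closed set $\Sigma$ of zero volume, such as a few points, a plane, or a shell as in Ref.~\cite{XW}. The profile inside the window is arbitrary. By the \emph{narrow-window limit} we mean any sequence with $L\to\infty$ and $\delta\to0$, at fixed $t$ and $\Gamma_{\max}$. No relation between $L$ and $\delta$ is imposed, so the thermodynamic limit may be taken first. Each observed momentum $k$ converges along the sequence, and the rates at $\pm k$ are held fixed.

We make two assumptions on the initial state.

(A) \emph{Stationarity.} The state $\rho(0)$ is translation invariant and commutes with $H+\lambda H'$, where $H'$ is of the same type as $H$ and $\lambda\to0$ along the sequence. The optional source $H'$ selects the phase of a superfluid. The initial expectation values used below converge, which can always be arranged by passing to a subsequence. We write $\omega(O)=\lim\langle O\rangle_0$ for finite-range $O$.

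(B) \emph{Clustering.} For every even finite-range $B$ with $\omega(B)=0$, the correlation function
\begin{equation}\label{sf}
\omega(\{B^\dagger,B_x\})=\int e^{ip\cdot x}S_B(dp)
\end{equation}
tends to zero as $|x|\to\infty$, and the structure factor $S_B$ gives zero weight to the sets $\pm k-\Sigma$.

The first part of (B) holds in any homogeneous pure phase. No decay rate is required, so Goldstone modes are allowed. The second part holds whenever $S_B$ has a density. It follows from the first part if $\Sigma$ is finite, or a coordinate plane, or the energy shell through almost any $k$ (see Methods). If $H$ conserves the particle number, averaging $\rho(0)$ over the superfluid phase leaves all $n_{k\sigma}(t)$ unchanged, so our results on populations also cover such averaged states.

\bigskip
\noindent{\sf Exact local NHH formalism}\smallskip\\
One cannot simply exponentiate Eq.~\eqref{xw}. For any operator $H_{\mathrm{eff}}$ on Fock space, $e^{iH_{\mathrm{eff}}^\dagger t}c_{k\sigma}^\dagger c_{k\sigma}e^{-iH_{\mathrm{eff}}t}$ has a nonzero kernel. For a lossy BCS pair, however, the true Heisenberg operator tends to a nonzero multiple of the identity. We therefore place the NHH on a different space, that of dressed single-particle excitations.

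For odd finite-range $A$ and $B$, define
\begin{align}
F_k(A)&=V^{-1/2}\sum_xe^{-ik\cdot x}A_x,\label{F}\\
(A,B)_k&=\sum_xe^{-ik\cdot x}\,\omega(\{A^\dagger,B_x\}).\label{ip}
\end{align}
The sum in Eq.~\eqref{ip} is finite. It is the limit of $\langle\{F_k(A)^\dagger,F_k(B)\}\rangle_0$, so it is a nonnegative form. Removing null vectors and completing gives a Hilbert space $\cH_k$. This space contains four orthonormal vectors $e_\sigma=c_{0\sigma}$ and $\bar e_\sigma=c_{0\sigma}^\dagger$, taken at the site $x=0$, for which $F_k(e_\sigma)=c_{k\sigma}$ and $F_k(\bar e_\sigma)=c_{-k\sigma}^\dagger$. We call them the particle and hole vectors.

The map $hA=[A,H]$ defines a self-adjoint operator on $\cH_k$. Our local NHH is
\begin{equation}\label{heff}
\begin{gathered}
\heff=h-\tfrac i2\gamma,\qquad\gamma=\gamma_{\rm p}+\gamma_{\rm h},\\
\gamma_{\rm p}=\sum_\sigma\Gamma_{k\sigma}|e_\sigma)(e_\sigma|,\quad
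\gamma_{\rm h}=\sum_\sigma\Gamma_{-k\sigma}|\bar e_\sigma)(\bar e_\sigma| .
\end{gathered}
\end{equation}
It is local in the sense of Ref.~\cite{XW}, since only the rates at $\pm k$ appear. It is the same for all operators carrying the momentum $k$, and its anti-Hermitian part has rank at most four. We set $\cU(t)=e^{-i\heff t}$.

Our first result is the following. \emph{Under (A) and (B), for every $t\ge0$, the function $\langle F_k(A)^\dagger F_k(B)\rangle_t$ converges in the narrow-window limit to $(A,R(t)B)_k$, where}
\begin{equation}\label{R}
R(t)=\cU(t)^\dagger R_0\,\cU(t)+\int_0^t\cU(s)^\dagger\gamma_{\rm h}\,\cU(s)\,ds .
\end{equation}
\emph{The initial value satisfies $0\le R_0\le1$ and commutes with $h$.} For Gibbs states at temperature $T>0$, we have $R_0=f(h)$ with $f(E)=1/(e^{E/T}+1)$. The same holds for ground states, with a step function $f$, provided zero is not an eigenvalue of $h$.

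The result extends to every even order $m$. Let $C_t(A_1,\dots,A_m)$ be the limit of $\langle F_{k_1}(A_1)\cdots F_{k_m}(A_m)\rangle_t$, where each relation $k_i=-k_j$ holds either always or never along the sequence. Put
\begin{equation}\label{chi}
\chi_{ij}(A_i,A_j)=\delta_{k_i,-k_j}\sum_\sigma\Gamma_{k_i\sigma}(e_\sigma,A_i)_{k_i}(\bar e_\sigma,A_j)_{k_j},
\end{equation}
and $N_{ij}(t)=\int_0^t\chi_{ij}\big(\cU_i(s)A_i,\cU_j(s)A_j\big)ds$, with $\cU_j$ the propagator at $k_j$. \emph{Then the limit exists and}
\begin{equation}\label{wick}
C_t=\sum_\pi\operatorname{sgn}(\pi)\prod_{(i<j)\in\pi}N_{ij}(t)\;C_0\big(\{\cU_l(t)A_l\}_{l\notin\pi}\big).
\end{equation}
The sum runs over all sets $\pi$ of disjoint pairs, including the empty set, with the signs of Wick's theorem. No Gaussian form is assumed for the many-body state.

Suppose that both $H$ and $\omega$ are invariant under phase rotations, which we call a \emph{normal state}. Then $\cU$ does not mix particle and hole vectors, and all $N_{ij}$ vanish for a normally ordered monomial. Such a monomial evolves by the NHH alone. This is the finite-time counterpart of Eq.~\eqref{xw}.

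In practice one needs only the $4\times4$ matrix $G(z)$ of $(z-h)^{-1}$ between the particle and hole vectors. It is the retarded Nambu Green's function of the loss-free system, with spectral function $\cA=i(G-G^\dagger)/2\pi$. By the resolvent identity, the corresponding matrix of $(z-\heff)^{-1}$ is
\begin{equation}\label{dyson}
\cG(z)=\big[G(z)^{-1}+\tfrac i2\gamma\big]^{-1},\qquad\operatorname{Im}z>0 .
\end{equation}
Given $G$, the spectral analysis relevant to the populations thus involves a $4\times4$ matrix.

\bigskip
\noindent{\sf Loss-induced population increase}\smallskip\\
With $\psi_t=\cU(t)e_\sigma$, Eq.~\eqref{R} gives
\begin{equation}\label{nt}
n_{k\sigma}(t)=(\psi_t,R_0\psi_t)+\int_0^t(\psi_s,\gamma_{\rm h}\psi_s)\,ds .
\end{equation}
The first term is what survives of the initial occupation. The second is the probability that an excitation launched as a particle is absorbed as a hole. This Andreev conversion is how the loss acts as a pump.

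We define the quasi-steady population $n^{\rm qs}_{k\sigma}$ as the long-time average of Eq.~\eqref{nt}. For $R_0=f(h)$ and $\Gamma_{k\sigma}>0$ it exists and equals
\begin{equation}\label{qs}
n^{\rm qs}_{k\sigma}=\int dE\,\Big[f\,y^\dagger\cA\,y+\frac1{2\pi}e_\sigma^\dagger\cG^\dagger\gamma_{\rm h}\cG e_\sigma\Big].
\end{equation}
Here $y=(1-\frac i2\gamma\cG)e_\sigma$, and all functions are almost-everywhere boundary values at $E+i0$, so delta peaks of $\cA$ do not enter the first term. For the BCS Hamiltonian with gap $\Delta$, quasiparticle energy $E_k$ and equal rates $\Gamma$, only the second term remains. It equals $|\Delta|^2/[2(E_k^2+\Gamma^2/4)]$, which is the quasi-steady solution of Ref.~\cite{XW}.

The role of correlations is clearest for weak loss. Take equal rates, $R_0=f(h)$, and a system invariant under spin rotations about $z$. Suppose the $(e_\uparrow,\bar e_\downarrow)$ block of $\cA$ consists of an arbitrary continuum and two Bogoliubov poles at $\pm E_k\neq0$. Let their residues be $Z$ times the projectors onto the real unit vectors $(u,v)$ and $(v,-u)$, respectively. As $\Gamma\to0$ at fixed $\Gamma t$,
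\begin{multline}\label{weak}
n_{k\uparrow}(t)-n_{k\uparrow}(0)\\
\to Z(u^2-v^2)\big[v^2-f(E_k)\big]\big(1-e^{-Z\Gamma t}\big).
\end{multline}
The quasiparticle weight $Z$ reduces both the size of the effect and its rate. For $u^2>v^2$, the increase becomes a decrease once the thermal occupation $f(E_k)$ exceeds $v^2$.

\bigskip
\noindent{\sf Sharp limit of the population increase}\smallskip\\
We now ask how large the increase can be in any system obeying (A) and (B), thermal or not. Consider the rate-weighted population and its time average,
\begin{equation}\label{nbar}
n(t)=\frac{\sum_{\pm,\sigma}\Gamma_{\pm k\sigma}\,n_{\pm k\sigma}(t)}{\sum_{\pm,\sigma}\Gamma_{\pm k\sigma}},\quad
\bar n(t)=\frac1t\int_0^tn(s)\,ds,
\end{equation}
and let $n_0=n(0)$. With spin and inversion symmetry, as in Ref.~\cite{XW}, $n$ is simply $n_{k\sigma}$. In general, $t\,\bar n(t)$ is proportional to the number of atoms lost from $\pm k$.

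Our second result consists of two bounds, valid in the narrow-window limit for all $t>0$ and all rates. \emph{If the anomalous components of $G$ vanish, as they do in every normal state, then}
\begin{equation}\label{nogo}
\bar n(t)\le n_0 .
\end{equation}
\emph{In every case,}
\begin{equation}\label{bound}
\bar n(t)\le
\begin{cases}
2n_0(1-n_0),& n_0\le1/4,\\[2pt]
\tfrac12\big(n_0+\sqrt{n_0}\big),& n_0\ge1/4 .
\end{cases}
\end{equation}
\emph{In particular, $\bar n\le2n_0$ and $\bar n-n_0\le1/8$.}

Equation~\eqref{nogo} proves, within our class of Fermi systems, that a sustained increase occurs only in a superfluid. Pairs without long-range phase coherence, as in a pseudogap regime, cannot produce it.

\emph{The first line of Eq.~\eqref{bound}, the factor $2$ and the constant $1/8$ are optimal, even among ground states of number-conserving Hamiltonians.} To show this, we take
\begin{align}\label{hub}
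H={}&-t_0\sum_{\langle xy\rangle}\big(c_{x\uparrow}^\dagger c_{y\uparrow}-c_{x\downarrow}^\dagger c_{y\downarrow}+\text{h.c.}\big)\notag\\
&+U\sum_x\big(c_{x\uparrow}^\dagger c_{x\uparrow}-\tfrac12\big)\big(c_{x\downarrow}^\dagger c_{x\downarrow}-\tfrac12\big)\notag\\
&+J\sum_{\langle xy\rangle}(1-P_{xy}).
\end{align}
Here $P_{xy}$ projects onto the two-site states $(\eta_x^\dagger+\eta_y^\dagger)^j|0\rangle$, $j=0,1,2$, with $\eta_x^\dagger=c_{x\uparrow}^\dagger c_{x\downarrow}^\dagger$. For $J=0$ and even $L$, this is the Hubbard model with the down-spin momenta shifted by $(\pi,\dots,\pi)$.

The initial state is
\begin{equation}\label{eta}
|\Psi\rangle=\prod_x\big(\sqrt{1-n_0}+\sqrt{n_0}\,\eta_x^\dagger\big)|0\rangle ,
\end{equation}
a coherent superposition of Yang's $\eta$-pairing states~\cite{Yang}. It is an eigenstate for all parameters. For $U\le0$ and $J\ge2|t_0|$ it is a ground state, by a bond-by-bond argument of the kind used in Ref.~\cite{deBoer}.

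For equal rates $\Gamma$ at $\pm k$, and with $E_0=2dJ-U/2$, we obtain in any dimension
\begin{multline}\label{exact}
n_{k\sigma}(t)=n_0e^{-\Gamma t}\\
+4n_0(1-n_0)\,\Gamma\int_0^te^{-\Gamma s}\sin^2(E_0s)\,ds .
\end{multline}
This tends to $2n_0(1-n_0)E_0^2/(E_0^2+\Gamma^2/4)$ at long times, which approaches $2n_0(1-n_0)$ as $\Gamma/E_0\to0$. Taking $n_0\to0$ gives the factor $2$, and $n_0=1/4$ gives the gain $1/8$. The example also establishes the population increase for a short-range interacting Hamiltonian with no imposed pairing field.

The weights in Eq.~\eqref{nbar} are essential. If only down spins are lost in this model, with $E_0\ne0$ and $0<n_0<1$, the loss-free partner mode fills completely: $n_{k\uparrow}(t)\to1$.

\bigskip
\noindent{\bf DISCUSSION}\smallskip\\
For narrow-window loss, the local NHH of Eq.~\eqref{heff} solves the interacting master equation in terms of equilibrium data. The reason is that the window holds a vanishing fraction of the modes. The loss changes these modes at order one, but leaves intact the medium in which they propagate.

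The solution turns the population increase into a test for superfluid order. A time-averaged increase that persists as the window is narrowed implies a nonzero anomalous Green's function, whatever the interactions. Moreover, the weak-loss BCS value $2n_0(1-n_0)$ is the exact maximum for $n_0\le1/4$: no correlation effect can exceed it.

Several limitations remain. Unlike the identity~\eqref{xw}, our result needs one-body loss in a narrow window, and it is proved on a lattice. We give no rate of convergence in $\delta$. Long times are taken after the narrow-window limit, so the slow depletion of the gas at fixed $\delta$ is not described. The Green's function $G$ must be supplied by an equilibrium calculation. Finally, we have not shown that the second line of Eq.~\eqref{bound} is optimal for $n_0>1/4$.

\bigskip
\noindent{\bf METHODS}\smallskip\\
This section contains the proofs, in the following order: 1)~construction of the local NHH, 2)~derivation of Eqs.~\eqref{R} and \eqref{wick}, 3)~the quasi-steady and weak-loss solutions, 4)~the bounds, and 5)~the solvable model. Constants $C$ may depend on the finite-range operators involved, on $\Gamma_{\max}$ and on an upper limit for $t$, but not on $L$, $\delta$ or $\lambda$.

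\medskip
\noindent{\sf Construction of the local NHH}\smallskip\\
We use the fermionic Lieb-Robinson bound~\cite{NSY}. For an even, bounded, finite-range interaction and a finite-range $O$,
\begin{equation}\label{lr}
\|[O(t),O']\|\le C\|O'\|e^{-r}
\end{equation}
uniformly in the volume and for bounded $t$. Here $O(t)$ is the Heisenberg operator, $r$ is the distance between the supports of $O$ and $O'$, and at least one of the two is even.

Odd operators with disjoint supports anticommute. Hence, for odd $A$ supported on $\ell$ sites,
\begin{equation}\label{norm}
\|F_k(A)\|^2\le\|\{F_k(A)^\dagger,F_k(A)\}\|\le2\ell^2\|A\|^2 .
\end{equation}
The same bound holds for $\|A\|_k^2=(A,A)_k$.

\emph{Self-adjointness of $h$.} By (A), $\omega([H,O])=0$ for finite-range $O$. Taking $O=\{A^\dagger,B_x\}$ gives $(A,hB)_k=(hA,B)_k$. In particular $\|hA\|_k^2=(A,h^2A)_k$, so $h$ maps null vectors to null vectors.

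Let $H_r$ be the sum of the terms of $H$ inside a ball of radius $r$, and let $A^r(t)=e^{iH_rt}Ae^{-iH_rt}$, which has finite range. Then
\begin{equation}
\dot A^r=-ihA^r-i[H-H_r,A^r].
\end{equation}
Only terms crossing the surface of the ball contribute to the last commutator. By Eqs.~\eqref{lr} and \eqref{norm}, its norm in $\cH_k$ is at most $Cr^{2d}e^{-r}$. Since $h$ is symmetric, $\|A^r(t)\|_k\to\|A\|_k$ as $r\to\infty$.

If $h^\dagger\varphi=\pm i\varphi$, the same equation gives $(\varphi,A^r(t))_k\to e^{\mp t}(\varphi,A)_k$. This must be bounded by $\|\varphi\|_k\|A\|_k$ for all real $t$, so $(\varphi,A)_k=0$ for all $A$, and $\varphi=0$. Thus $h$ is essentially self-adjoint, and the finite-range operators form a core for $h$ and $\heff$. As $\gamma\ge0$ is bounded, $\cU(t)$ is a contraction semigroup, with
\begin{equation}\label{cons}
\cU(t)^\dagger\cU(t)+\int_0^t\cU(s)^\dagger\gamma\,\cU(s)\,ds=1 .
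\end{equation}

\emph{Sufficient conditions for (B).} If the function~\eqref{sf} decays, Wiener's lemma shows that neither $S_B$ nor its marginal along a lattice axis has point masses. This covers finite sets and coordinate planes, and gives $S_B(\{0\})=0$.

Now let $\Sigma=\{q:\epsilon_q=\epsilon_k\}$, with $\epsilon_q=-2t_0\sum_a\cos q_a$. For each $p\ne0$, the set of $k$ with $\epsilon_{\pm k-p}=\epsilon_k$ has zero volume. Fubini's theorem gives $S_B(\pm k-\Sigma)=0$ for almost every $k$. A countable basis of operators $B$ suffices, because $S_{B+B'}\le2S_B+2S_{B'}$.

\bigskip
\noindent{\sf Derivation of the exact local NHH formalism}\smallskip\\
Introduce
\begin{equation}
b_{x\sigma}=\sum_yg_\sigma(x-y)c_{y\sigma},\quad g_\sigma(x)=\frac1V\sum_q\Gamma_{q\sigma}e^{iq\cdot x},
\end{equation}
and $\zeta^2=\max_\sigma V^{-1}\sum_q\Gamma_{q\sigma}^2$. Then $\|b_{x\sigma}\|\le\zeta$ and $|g_\sigma(x)|\le\zeta$. Moreover $\zeta\to0$, because $\Sigma$ is closed and has zero volume.

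Let $[\cdot,\cdot\}$ be the anticommutator for two odd operators and the commutator otherwise. Define
\begin{align}\label{D}
\cD(O)&=-\frac12\sum_{q\sigma}\Gamma_{q\sigma}\big(c_{q\sigma}^\dagger[c_{q\sigma},O\}+[O,c_{q\sigma}^\dagger\}c_{q\sigma}\big)\notag\\
&=-\frac12\sum_{x\sigma}\big(b_{x\sigma}^\dagger[c_{x\sigma},O\}+[O,c_{x\sigma}^\dagger\}b_{x\sigma}\big).
\end{align}
For even $O$, Eq.~\eqref{lind} gives $\frac d{dt}\langle O\rangle_t=\langle i[H,O]+\cD(O)\rangle_t$. The state remains translation invariant. Below, we use the notation~\eqref{F} for arbitrary operators.

\emph{Step 1: The medium is unchanged.} Let $O$ be even and of finite range, and let $O(s)$ evolve with $H+\lambda H'$. By (A),
\begin{multline}
\langle O\rangle_t-\langle O\rangle_0\\
=\int_0^t\big\langle\cD(O(s))-i\lambda[H',O(s)]\big\rangle_{t-s}\,ds .
\end{multline}
By Eqs.~\eqref{lr} and \eqref{D}, this is at most $C(\zeta+|\lambda|)$ in modulus. Hence $\langle O\rangle_t\to\omega(O)$.

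We also need this property after a few excitations are added. Let $\Pi$ be a fixed product of operators $F_{k_j}(A_j)$ with odd $A_j$, and set $\varrho(O)=\langle\Pi^\dagger O\,\Pi\rangle_t$. This functional is positive, and bounded by Eq.~\eqref{norm}. It is translation invariant, since a translation multiplies $\Pi$ by a phase. For even finite-range $B$ with $\omega(B)=0$, define the positive measure
\begin{equation}
S_B^\varrho=\frac1V\sum_p\varrho\big(\{F_p(B)^\dagger,F_p(B)\}\big)\,\delta_p ,
\end{equation}
whose Fourier coefficients are $\varrho(\{B^\dagger,B_x\})$.

For $\Pi=1$, these coefficients converge to those of $S_B$, so $S_B^\varrho\to S_B$ weakly. Under weak convergence, the upper limit of the weight of a closed set is at most its weight in the limiting measure. Applied to the set $\{0\}$, this gives $\langle\bar B^\dagger\bar B\rangle_t\to0$ for $\bar B=V^{-1}\sum_xB_x$.

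For general $\Pi$ we have $\|[\bar B,\Pi]\|\le CV^{-1/2}$. The Cauchy-Schwarz inequality then gives $\varrho(B)=\langle\Pi^\dagger\Pi\bar B\rangle_t+o(1)\to0$. Therefore
\begin{equation}\label{medium}
\varrho(O)-\varrho(1)\,\omega(O)\to0
\end{equation}
for all even finite-range $O$, and $S_B^\varrho-\varrho(1)S_B\to0$ weakly. The sets $\pm k-\Sigma_\delta$ eventually lie in any closed neighborhood of the limiting sets $\pm k-\Sigma$. Shrinking that neighborhood and using (B), we obtain
\begin{equation}\label{small}
S_B^\varrho(\pm k-\Sigma_\delta)\to0 .
\end{equation}

\emph{Step 2: Action of the dissipator.} Expanding Eq.~\eqref{D} gives the product rule
\begin{multline}
\cD(OO')=\cD(O)O'+O\cD(O')\\
+\sum_{q\sigma}\Gamma_{q\sigma}[O,c_{q\sigma}^\dagger\}[c_{q\sigma},O'\}.
\end{multline}
With $F_j=F_{k_j}(A_j)$, iteration yields
\begin{multline}\label{leib}
\cD(F_1\cdots F_m)=\sum_jF_1\cdots\cD(F_j)\cdots F_m\\
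+\sum_{i<j}(-1)^{j-i-1}\sum_{q\sigma}\Gamma_{q\sigma}\,F_1\cdots\{F_i,c_{q\sigma}^\dagger\}\\
\times\cdots\{c_{q\sigma},F_j\}\cdots F_m .
\end{multline}

For one factor $F=F_k(A)$,
\begin{equation}\label{half}
\sum_q\Gamma_{q\sigma}\{F,c_{q\sigma}^\dagger\}c_{q\sigma}=\sum_ze^{ik\cdot z}F_k(B^zb_{0\sigma}).
\end{equation}
Here $z$ runs over the support of $A$, and $B^z$ is the translate of $\{A,c_{z\sigma}^\dagger\}$ by $-z$. We split $B^z$ into $\omega(B^z)$ and a part of zero mean. Since $F_k(b_{0\sigma})=\Gamma_{k\sigma}c_{k\sigma}$ and $\sum_ze^{ik\cdot z}\omega(B^z)=(e_\sigma,A)_k$, the mean values contribute $F_k(\gamma_{\rm p}A)$ after summing over $\sigma$.

The other half of Eq.~\eqref{D} is the adjoint of Eq.~\eqref{half} for $F^\dagger=F_{-k}(A^\dagger)$, and its mean values contribute $F_k(\gamma_{\rm h}A)$. Thus
\begin{equation}\label{one}
i[H,F]+\cD(F)=F_k(-i\heff A)+\text{remainder}.
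\end{equation}
The remainder is a finite sum, with bounded coefficients, of operators $X$ and $X^\dagger$ of the form $X=F_{\pm k}(Bb_{0\sigma})$, where $B$ is even, has finite range, and obeys $\omega(B)=0$.

\emph{Step 3: The remainder vanishes.} We take the sign $+$, drop the spin index, and set
\begin{equation}
w^2=\frac1V\sum_q\Gamma_q^2\,\varrho\big(\{F_{k-q}(B)^\dagger,F_{k-q}(B)\}\big).
\end{equation}
Equation~\eqref{small} gives $w\to0$. The key estimate is
\begin{equation}\label{key}
\varrho(\{X^\dagger,X\})\le C(w+\zeta)^2 .
\end{equation}
To prove it, we use translation invariance and expand the anticommutator:
\begin{multline}\label{four}
\varrho(\{X^\dagger,X\})=\sum_ye^{-ik\cdot y}\varrho\big(\{b_0^\dagger B^\dagger,B_yb_y\}\big)\\
=\sum_ye^{-ik\cdot y}\varrho\Big(b_0^\dagger[B^\dagger,B_y]b_y+b_0^\dagger B_y[B^\dagger,b_y]\\
+[b_0^\dagger,B_y]b_yB^\dagger+\{b_0^\dagger,b_y\}B_yB^\dagger\Big).
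\end{multline}
For $z$ in the support of $B$, let $Q_z=[B^\dagger,c_z]$ and
\begin{align}
W_z&=\sum_ye^{-ik\cdot y}g(y-z)B_y\notag\\
&=V^{-1/2}\sum_q\Gamma_qe^{-iq\cdot z}F_{k-q}(B).
\end{align}
Cross terms between different momenta vanish in $\varrho$, so $\varrho(\{W_z^\dagger,W_z\})=w^2$. We now bound the four terms of Eq.~\eqref{four}.

(i) The first involves a bounded number of sites $y$, and is at most $C\zeta^2$.

(ii) The second equals $\sum_z\varrho(b_0^\dagger W_zQ_z)$. Only a bounded number of the $B_y$ fail to commute with $Q_z$, so $\|[W_z,Q_z]\|\le C\zeta$. Moving $W_z$ to the right and using the Cauchy-Schwarz inequality gives the bound $C\zeta w+C\zeta^2$.

(iii) In the third, we translate each summand by $-y$ and then replace $y$ by $-y$. It becomes $\sum_z\varrho(Q_z^\dagger b_0W_z^\dagger)$, which is at most $C\zeta w$.

(iv) In the fourth, $\{b_0^\dagger,b_y\}=V^{-1}\sum_q\Gamma_q^2e^{iq\cdot y}$. The term equals $V^{-1}\sum_q\Gamma_q^2\varrho(F_{k-q}(B)F_{k-q}(B)^\dagger)\le w^2$.

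This proves Eq.~\eqref{key}. A remainder inside a product satisfies $|\langle\Pi'X\Pi\rangle_t|\le\|\Pi'\|\,\varrho(X^\dagger X)^{1/2}\to0$, and likewise for $X^\dagger$.

\emph{Step 4: The pair terms.} For $F=F_k(A)$,
\begin{align}
\{F,c_{q\sigma}^\dagger\}&=V^{-1/2}\sum_ze^{iq\cdot z}F_{k-q}(\{A,c_{z\sigma}^\dagger\})\notag\\
&=\delta_{qk}(e_\sigma,A)_k+Y_q ,
\end{align}
where $Y_q$ contains the parts of zero mean. By Eq.~\eqref{small}, $\sum_q\Gamma_{q\sigma}\varrho(\{Y_q^\dagger,Y_q\})\to0$. In the same way, $\{c_{q\sigma},F\}=\delta_{q,-k}(\bar e_\sigma,A)_k+Y_q'$, where $Y'_q$ has the same property. For any operators $Z_q$ and $Z_q'$,
\begin{multline}
\Big|\sum_q\Gamma_q\langle\Pi_1Z_q\Pi_2Z_q'\Pi_3\rangle_t\Big|^2\le\|\Pi_2\|^2\\
\times\sum_q\Gamma_q\langle\Pi_1Z_qZ_q^\dagger\Pi_1^\dagger\rangle_t\sum_q\Gamma_q\langle\Pi_3^\dagger Z_q'^\dagger Z_q'\Pi_3\rangle_t .
\end{multline}
Each sum on the right is bounded for a Kronecker-delta term and tends to zero for $Y_q$ or $Y_q'$. In the limit, the two anticommutators in Eq.~\eqref{leib} therefore reduce to the number $\chi_{ij}$ of Eq.~\eqref{chi}.

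\emph{Step 5: Solution of the limiting equations.} All the error terms above are uniformly bounded on finite time intervals, since $S_B^\varrho$ has bounded total weight. The correlation functions thus have uniformly bounded time derivatives. By the Arzel\`a-Ascoli theorem and a diagonal argument, every subsequence has a further subsequence along which they all converge. By dominated convergence, each such limit obeys
\begin{multline}\label{hier}
\dot C_t(A_1,\dots,A_m)=\sum_jC_t(\dots,-i\heff A_j,\dots)\\
+\sum_{i<j}(-1)^{j-i-1}\chi_{ij}(A_i,A_j)\,C_t^{(ij)},
\end{multline}
where $C_t^{(ij)}$ omits $A_i$ and $A_j$, and $C_t=1$ for $m=0$.

Equation~\eqref{medium} gives
\begin{equation}
\varrho(F^\dagger F)\le\varrho(\{F^\dagger,F\})=\varrho(1)\|A\|_k^2+o(1).
\end{equation}
By induction on the number of factors, $|C_t|\le\prod_j\|A_j\|_{k_j}$. So $C_t$ extends to the completed spaces, and $0\le R(t)\le1$. Because the finite-range operators form a core, Eq.~\eqref{hier} extends to all arguments in the domain of $h$.

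For such arguments, we differentiate
\begin{equation}
s\mapsto C_s\big(\cU_1(t-s)A_1,\dots,\cU_m(t-s)A_m\big).
\end{equation}
The first sum in Eq.~\eqref{hier} cancels. Integration over $s$ expresses $C_t$ through $C_0$ and functions of order $m-2$. On iterating, the time-ordered integrals for the different orderings of a set of pairs add up to the product of the $N_{ij}$. This is Eq.~\eqref{wick}. The limit is unique, so the whole sequence converges.

The map $A\mapsto A^\dagger$ is antiunitary from $\cH_k$ to $\cH_{-k}$ and intertwines the generators $-i\heff$. Also, $\chi_{12}(A^\dagger,B)=(A,\gamma_{\rm h}B)_k$ for $k_2=-k_1=k$. The case $m=2$ therefore gives Eq.~\eqref{R}.

\emph{Step 6: The equilibrium input.} By (A), the commutator of $H+\lambda H'$ with $F_k(A)^\dagger F_k(B)$ has zero initial expectation. In the limit, $(A,R_0hB)_k=(hA,R_0B)_k$ on the core, so $R_0$ commutes with $h$.

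Let $F_k(B;t)$ evolve with $H+\lambda H'$. Any limit of $\langle\{F_k(A)^\dagger,F_k(B;t)\}\rangle_0$ is bounded by $\|A\|_k\|B\|_k$, and its time derivative is obtained by replacing $B$ with $-ihB$. As in Step~5, it equals $(A,e^{-iht}B)_k$. This identifies $G$ with the retarded Green's function. It also shows that the finite-volume spectral measures converge weakly to those of $h$.

In a Gibbs state, the Lehmann representation expresses $\langle F^\dagger F\rangle_0$ as the integral of $f$ against this spectral measure. Hence $R_0=f(h)$. For a ground state the same argument applies when the limiting measure has no point mass at zero.

\bigskip
\noindent{\sf Derivation of the quasi-steady and weak-loss solutions}\smallskip\\
By Eq.~\eqref{cons}, $\gamma^{1/2}\psi_t$ is square integrable in time. Hence $\gamma^{1/2}\cG e_\sigma$ has boundary values almost everywhere. Plancherel's theorem turns the second term of Eq.~\eqref{nt}, at $t=\infty$, into the second term of Eq.~\eqref{qs}.

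For the first term, let $z=E+is$ with $s>0$, and
\begin{equation}
\hat\psi=(z-\heff)^{-1}e_\sigma=(z-h)^{-1}y(z).
\end{equation}
Plancherel's theorem gives
\begin{equation}\label{abel}
2s\int_0^\infty e^{-2st}(\psi_t,f(h)\psi_t)\,dt=\int dE\,\frac s\pi(\hat\psi,f(h)\hat\psi).
\end{equation}
The integrand on the right is $y^\dagger\cA_{f,s}\,y$, where $\cA_{f,s}$ is the Poisson integral of $f$ times the spectral measure of $G$. By Fatou's theorem it tends to $f\,y^\dagger\cA y$ almost everywhere.

The integrand is also dominated. Taking the inner product of $(z-\heff)\hat\psi=e_\sigma$ with $\hat\psi$ gives
\begin{equation}
\frac s\pi\|\hat\psi\|^2\le-\frac1\pi\operatorname{Im}\,e_\sigma^\dagger\cG(z)e_\sigma .
\end{equation}
The right-hand side is the Poisson integral of a probability measure whose Fourier transform is $(e_\sigma,\psi_t)$ for $t\ge0$. That function is square integrable when $\Gamma_{k\sigma}>0$. The measure then has a density, and its Poisson integral converges in $L^1$ as $s\to0$.

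The generalized dominated convergence theorem now allows $s\to0$ in Eq.~\eqref{abel}. For a bounded nonnegative function, convergence of this exponential average implies convergence of the ordinary time average to the same value, by the Hardy-Littlewood Tauberian theorem~\cite{Feller}. This proves Eq.~\eqref{qs}.

Next, Eq.~\eqref{R} solves
\begin{equation}\label{lyap}
\dot R=i[h,R]-\tfrac12\{\gamma_{\rm p},R\}+\tfrac12\{\gamma_{\rm h},1-R\}.
\end{equation}
For Eq.~\eqref{weak}, we restrict it to the invariant subspace generated by $e_\uparrow$ and $\bar e_\downarrow$. There $h$ has exactly two eigenvectors $\varphi_\pm$. We pass to the interaction picture and to the time $\tau=\Gamma t$.

By the mean ergodic theorem for Hilbert-Schmidt operators, the time averages of $e^{-iht}\gamma_{\rm p,h}e^{iht}/\Gamma$ converge in norm to their diagonal parts on $\varphi_\pm$. The Dyson series in $\tau$ converges uniformly in $\Gamma$. Integration by parts shows that each of its terms tends to the corresponding term with averaged coefficients. Thus $R-R_0\to\sum_\pm d_\pm|\varphi_\pm)(\varphi_\pm|$, with $d_\pm(0)=0$ and
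\begin{align}
\partial_\tau d_+&=Z\big[v^2-f(E_k)-d_+\big],\notag\\
\partial_\tau d_-&=Z\big[u^2-f(-E_k)-d_-\big].
\end{align}
Hence $d_+=-d_-=[v^2-f(E_k)](1-e^{-Z\tau})$. The change of the population is $Zu^2d_++Zv^2d_-$, which is Eq.~\eqref{weak}.

\bigskip
\noindent{\sf Proof of the bounds on the population increase}\smallskip\\
We first reduce to the case in which $R_0$ is a projector, by the standard purification~\cite{Powers}. On $\cH_k\oplus\cH_k$, take $h\oplus h$, $\gamma_{\rm p,h}\oplus0$, and the projector
\begin{equation}
\begin{pmatrix}R_0&\sqrt{R_0(1-R_0)}\\ \sqrt{R_0(1-R_0)}&1-R_0\end{pmatrix}.
\end{equation}
It commutes with $h\oplus h$, and the upper-left block of Eq.~\eqref{R} is unchanged. Equation~\eqref{cons} ensures $0\le R(t)\le1$ on the doubled space.

Let $K=R(t)-R_0$ and $\Theta=1-2R_0$. The operator $K$ is of trace class, because
\begin{equation}
K=\int_0^t\cU(s)^\dagger\big(\gamma_{\rm h}-\tfrac12\{\gamma,R_0\}\big)\cU(s)\,ds
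\end{equation}
and the bracket has finite rank. For $\alpha>0$ and $\beta\ge0$, define
\begin{equation}
\Phi(t)=\alpha\Tr K^2+\beta\Tr\Theta K .
\end{equation}
Then $\Phi(0)=0$. Also $\Phi(t)\ge0$, since
\begin{multline}
\Tr\Theta K=\Tr[(1-R_0)R(1-R_0)]\\
+\Tr[R_0(1-R)R_0]\ge0 .
\end{multline}

In the interaction picture, $K$ is differentiable in trace norm and $\Phi$ is unchanged. Only the loss terms of Eq.~\eqref{lyap} therefore contribute to $\dot\Phi$. The particle vector $e_\sigma$ contributes $-\Gamma_{k\sigma}(e_\sigma,\Xi e_\sigma)$, where
\begin{align}\label{square}
\Xi&=\tfrac12\{2\alpha K+\beta\Theta,\,R_0+K\}\notag\\
&=K+2\alpha\Big(K-\frac M{4\alpha}\Big)^2-\frac{M^2}{8\alpha}-\beta R_0
\end{align}
and $M=1-\alpha+(\alpha-\beta)\Theta$. The second line follows by expanding, with $R_0=(1-\Theta)/2$ and $\Theta R_0=-R_0$.

The operator $M$ equals $1-\beta$ on the range of $1-R_0$, and $1+\beta-2\alpha$ on the range of $R_0$. Dropping the square in Eq.~\eqref{square} gives
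\begin{equation}\label{xi}
(e_\sigma,\Xi e_\sigma)\ge n_{k\sigma}(t)-n_{k\sigma}(0)-\Lambda\big(n_{k\sigma}(0)\big),
\end{equation}
with the affine function
\begin{equation}
\Lambda(x)=\frac{(1-\beta)^2(1-x)+(1+\beta-2\alpha)^2x}{8\alpha}+\beta x .
\end{equation}
The replacements $R\to1-R$ and $R_0\to1-R_0$ leave $\Phi$ invariant and exchange $\gamma_{\rm p}$ with $\gamma_{\rm h}$ in Eq.~\eqref{lyap}. Since $n_{-k\sigma}=(\bar e_\sigma,(1-R)\bar e_\sigma)$, the hole vectors obey the analog of Eq.~\eqref{xi} with $-k$ in place of $k$.

Summing the four contributions, integrating over time and using $\Phi(t)\ge0$, we find
\begin{equation}
\bar n(t)\le n_0+\Lambda(n_0).
\end{equation}
For $n_0\le1/4$, the choice $\alpha=1$, $\beta=1-4n_0$ gives $\Lambda=n_0-2n_0^2$. For $n_0\ge1/4$, the choice $\alpha=1/(2\sqrt{n_0})$, $\beta=0$ gives $\Lambda=(\sqrt{n_0}-n_0)/2$. In their respective ranges, both values are at most $\min(n_0,1/8)$. This proves Eq.~\eqref{bound} and its two consequences.

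Suppose now that the anomalous components of $G$ vanish. The closed span of the vectors $e^{-iht}e_\sigma$ is then orthogonal to both hole vectors, and it contains $\psi_t$. We restrict $h$ and $\gamma$ to this subspace and compress $R_0$ to it. The populations $n_{k\sigma}$ are unchanged, $R_0$ still commutes with $h$, and now $\gamma_{\rm h}=0$.

After purifying as above, we take $\Phi_0=\Tr[(1-R_0)K]\ge0$. Equation~\eqref{lyap} gives
\begin{equation}
\dot\Phi_0=-\sum_\sigma\Gamma_{k\sigma}\big[n_{k\sigma}(t)-\operatorname{Re}(R_0e_\sigma,Re_\sigma)\big].
\end{equation}
Because $R^2\le R$,
\begin{align}
|(R_0e_\sigma,Re_\sigma)|&\le\sqrt{n_{k\sigma}(0)\,n_{k\sigma}(t)}\notag\\
&\le\tfrac12\big[n_{k\sigma}(0)+n_{k\sigma}(t)\big].
\end{align}
Integration yields $\sum_\sigma\Gamma_{k\sigma}\int_0^t[n_{k\sigma}(s)-n_{k\sigma}(0)]\,ds\le0$. Adding the same inequality for $-k$ proves Eq.~\eqref{nogo}.

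In a normal state, phase rotations act unitarily on $\cH_k$, commute with $h$, and assign opposite charges to $e_\sigma$ and $\bar e_\sigma$. The anomalous components of $G$ then vanish, as claimed.

\bigskip
\noindent{\sf Exact solution for a lattice superfluid}\smallskip\\
Let $\eta=\sum_x\eta_x$ and $\mathcal W=e^{\theta(\eta^\dagger-\eta)}$, with $v=\sin\theta=\sqrt{n_0}$ and $u=\cos\theta$. Then $|\Psi\rangle=\mathcal W|0\rangle$. Every site and bond term of Eq.~\eqref{hub} commutes with $\eta$ and $\eta^\dagger$, so $|\Psi\rangle$ is an eigenstate and (A) holds with $\lambda=0$. It is a product state, so $S_B$ has a density and (B) holds for any $\Sigma$.

The hopping term on a bond has norm $2|t_0|$. It annihilates the two-site vacuum, and hence the range of $P_{xy}$. It is therefore bounded below by $-2|t_0|(1-P_{xy})$. For $U\le0$, the on-site term is minimal on empty and doubly occupied sites. If also $J\ge2|t_0|$, the state $|\Psi\rangle$ minimizes every site term and every full bond term, and is a ground state.

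The map $A\mapsto\mathcal W^\dagger A\mathcal W$ is a unitary map from $\cH_k$ to the corresponding space built on the vacuum, and it intertwines the operators $h$. It acts as
\begin{equation}
e_\uparrow\mapsto ue_\uparrow+v\bar e_\downarrow,\qquad\bar e_\downarrow\mapsto u\bar e_\downarrow-ve_\uparrow .
\end{equation}
A single particle added to the vacuum has energy $E_0+\epsilon_k$ for spin up and $E_0-\epsilon_k$ for spin down. Indeed, its site contributes $-U/2$, and each of the $2d$ adjacent bonds contributes $J$. In the vacuum space, $e_\uparrow$ and $\bar e_\downarrow$ are thus eigenvectors of $h$ with eigenvalues $\epsilon_k+E_0$ and $\epsilon_k-E_0$.

It follows that the plane spanned by $e_\uparrow$ and $\bar e_\downarrow$ in $\cH_k$ is invariant under $\heff$, and that
\begin{equation}
|(\bar e_\downarrow,e^{-iht}e_\uparrow)|^2=4u^2v^2\sin^2(E_0t).
\end{equation}
For equal rates, $\psi_t=e^{-\Gamma t/2}e^{-iht}e_\uparrow$. Since $R_0$ commutes with $h$ and $(e_\uparrow,R_0e_\uparrow)=n_0$, Eq.~\eqref{nt} becomes Eq.~\eqref{exact}. The other three modes are treated identically.

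Finally, let only down spins be lost, with $uvE_0\ne0$. No eigenvector of $h$ in this plane is orthogonal to $\bar e_\downarrow$. Both eigenvalues of $\heff$ there have negative imaginary parts, so $\psi_t\to0$. On this plane $\gamma=\gamma_{\rm h}$, and Eqs.~\eqref{nt} and \eqref{cons} give $n_{k\uparrow}(t)\to1$.

\end{document}
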